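# Maximum Scatter Tours and Paths with Any Number of Neighbors

Claude

*Autonomous unpublished manuscript*

## Abstract

Many sequencing tasks require that items handled at about the same time be far apart in space. The max-min $m$-neighbor traveling salesperson problem models this requirement: we must order $n$ points of a metric space along a path or a tour, maximizing the smallest distance between two points that are at most $m$ steps apart. Arkin, Chiang, Mitchell, Skiena and Yang introduced the problem in 1997, and approximation algorithms have been given only for $m\le 2$. We determine its approximability for every fixed $m$. Both versions have a deterministic polynomial-time $\frac12$-approximation, and no better ratio is possible unless P = NP. When $m$ is part of the input, we give a $\frac14$-approximation for tours and a $\frac15$-approximation for paths, each running in $O((n^3/m)\log n)$ time.

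## 1 Introduction

Routing problems usually ask for short steps, but some applications need long ones. When rivets are placed in a metal sheet, working on nearby locations in quick succession can deform the sheet. Similar requirements arise in medical imaging [1] and in laser melting [4]. The effect of an operation may last for several steps, so it is not enough to separate each location from its immediate predecessor.

For example, consider the points $1,\dots,6$ on a line. In the order $4,1,5,2,6,3$, consecutive points are at distance at least 3, but points 4 and 5 are only two steps apart. In the order $5,3,1,6,4,2$, some steps are shorter, but any three consecutive points are pairwise at distance at least 2.

**Our focus.** We study the *max-min $m$-neighbor TSP* [1]. The input is a set of $n$ points in a metric space and an integer $m\geq1$. The *scatter* of a path or tour through all the points is the minimum distance between two points that are at most $m$ steps apart. The goal is to maximize the scatter. To our knowledge, no approximation algorithm has been given for either version when $m\ge3$.

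### Comparison with prior work and related problems

| Number of neighbors | Earlier ratios | Tours (this paper) | Paths (this paper) |
|---|---|---|---|
| $m=1$ | $1/2$, optimal [1] | $1/2$ | $1/2$ |
| $m=2$ | $1/12$ and $1/18$ [2] | $1/2$, optimal | $1/2$, optimal |
| fixed $m\ge3$ | none | $1/2$, optimal | $1/2$, optimal |
| $m$ in the input | none | $1/4$ | $1/5$ |

**Maximum scatter TSP.** For $m=1$, Arkin et al. [1] obtain ratio $\frac12$ from Dirac's theorem and show that it is optimal. For $m=2$, they obtain ratios $\frac1{32}$ and $\frac1{64}$ for the two versions, which Chiang [2] improved to $\frac1{12}$ and $\frac1{18}$.

**Powers of Hamilton cycles.** A tour has scatter at least $r$ exactly when its $m$th power lies in the graph of pairs at distance at least $r$. Seymour conjectured that minimum degree $mn/(m+1)$ forces the $m$th power of a Hamilton cycle. Komlós, Sárközy and Szemerédi [9] proved this for $n$ sufficiently large in terms of $m$.

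Together with our Lemma 1, their theorem estimates the optimal *value* of the tour version within a factor of 2 for fixed $m$. They also state an algorithm at the exact degree threshold for $m=2$, and one that needs a linear surplus in the degree for larger $m$ [10, Theorems 6 and 7]. Thus ratio $\frac12$ for tours with $m=2$ can also be derived from their work. These results do not cover arbitrary $m$, and an instance with a good path need not satisfy their degree condition. Our proofs do not use them.

**Outline of contributions.**

- We define the problem, show that no ratio above $\frac12$ is achievable for any $m$ unless P = NP, and bound how crowded an instance can be (Section 2).
- For arbitrary $m$, we show how to concatenate well-separated classes of points while losing only half of their separation (Section 3.1). This gives ratio $\frac15$ for paths (Section 3.2) and $\frac14$ for tours (Section 3.3).
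- For every fixed $m$, we achieve the optimal ratio $\frac12$ for both versions (Section 4).

## 2 Max-Min $m$-Neighbor TSP: Background and Definition

### 2.1 Threshold Graphs and Equitable Colorings

Let $\mathcal U$ be a set of $n$ points with a pseudometric $d$. For $r>0$, the graph $G(r)$ on $\mathcal U$ joins two distinct points when their distance is less than $r$. From now on, *neighbor* always refers to adjacency in a graph. We write $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$.

Section 3 uses the following theorem of Hajnal and Szemerédi [6], in the algorithmic form of Kierstead, Kostochka, Mydlarz and Szemerédi [7]. DeBiasio [8] gives a recent short proof.

**Equitable coloring theorem.** *A graph with $n$ vertices and maximum degree less than $t$ can be partitioned, in $O(tn^2)$ time, into $t$ independent sets whose sizes differ by at most one.*

### 2.2 Max-Min $m$-Neighbor TSP

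**Problem definition and analysis.** An *ordering* lists every point once and is read either as a path or as a tour. The *gap* between positions $i$ and $j$ is $|i-j|$ in a path and their cyclic distance in a tour. An ordering is *$u$-spread* for a graph if adjacent vertices always have gap at least $u$. Throughout, we write
$$w=m+1,\qquad n=qw+s,\qquad 0\le s<w .$$
An ordering has scatter at least $r$ exactly when it is $w$-spread for $G(r)$. We denote the maximum scatter by $\mathrm{OPT}$. We assume $q\ge1$ for paths and $q\ge2$ for tours, since otherwise all orderings have the same scatter.

We first extend the hardness result for $m=1$ [1] to every $m$.

**Theorem 1 (Approximability bound).** *For every fixed $m\geq 1$ and every $\alpha>\frac12$, neither version has a polynomial-time $\alpha$-approximation unless P = NP.*

*Proof.* The Hamilton cycle and Hamilton path problems are NP-complete on cubic graphs [19], which have even order. Given a graph $H$ on $2q$ vertices, add $m-1$ groups of $q$ new points. Two distinct points are at distance 1 if they lie in the same group or are non-adjacent vertices of $H$. All other distances are 2. This is a metric.

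Suppose $H$ has a Hamilton cycle or path. List its vertices two at a time, and follow each pair with one point from every group, in a fixed order of the groups. The result has scatter 2.

Conversely, suppose an ordering has scatter 2. Any $w$ consecutive points include at most one from each group, and hence at least two vertices of $H$. Successive vertices of $H$ therefore have gap less than $w$, so they are adjacent in $H$. An $\alpha$-approximation would distinguish scatter 2 from scatter 1. ∎

Call a set *$\gamma$-small* if all its pairwise distances are less than $\gamma$. The next lemma contains everything we use about an optimal ordering.

**Lemma 1.** *Let $0<\gamma\le\mathrm{OPT}$.*

1. *For tours, every $\gamma$-small set has at most $q$ points. If $s=0$, any two $\gamma$-small sets of size $q$ are equal or disjoint.*
2. *For paths, every $\gamma$-small set has at most $q+1$ points. There are at most $s$ pairwise disjoint $\gamma$-small sets of size $q+1$.*

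*Proof.* The points of a $\gamma$-small set have pairwise gaps at least $w$ in an optimal ordering.

In a tour, $j\geq2$ such points divide the cycle into $j$ arcs of length at least $w$, so $j\le q$. If $j=q$ and $s=0$, all arcs have length exactly $w$, and the set occupies a residue class modulo $w$.

In a path, if the first of the $j$ points has position $p\geq1$, then $p+(j-1)w\le qw+s$. Hence $j\le q+1$, and equality forces $p\le s$. ∎

**Guessing the optimum.** As is usual for bottleneck problems [18], we design *basic algorithms* that receive a guess $\gamma>0$. A basic algorithm with ratio $\alpha$ must return an ordering of scatter at least $\alpha\gamma$ whenever $\gamma\le\mathrm{OPT}$. It aborts if a step cannot be performed, if it exceeds its time bound, or if its output has smaller scatter. We may therefore assume $\gamma\le \mathrm{OPT}$ in every analysis.

The *final algorithm* performs a binary search over the pairwise distances, with $0$ as an initial successful guess and $\infty$ as an initial failed guess. After $O(\log n)$ calls it has two consecutive values, of which the lower succeeded and the upper failed. The upper value exceeds $\mathrm{OPT}$, and $\mathrm{OPT}$ is a pairwise distance. So the lower value is at least $\mathrm{OPT}$, and its ordering is an $\alpha$-approximation.

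## 3 Approximating Scatter

A natural heuristic always moves to the farthest unvisited point. It can be arbitrarily bad even for paths with $m=1$. Take one point at 0, one at 2, and three very close to 1. From any start, the heuristic visits 0 and 2 consecutively, and so it also visits two of the middle points consecutively. The optimum alternates between middle and outer points and has scatter close to 1.

Our algorithms instead partition all the points into large, well-separated classes before ordering any of them.

### 3.1 From Separated Classes to Orderings

**Algorithm and intuition.** Let $R_1,\dots,R_t$ be disjoint independent sets of $G(2r)$. By the triangle inequality, each point has at most one $G(r)$-neighbor in each class. This use of two distance thresholds is familiar from max-min diversification [17], where Moumoulidou, McGregor and Meliou [16] use it to combine separately chosen sets.

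We list the classes one after another. To keep a point away from its unique neighbor in the preceding class, we rank that neighbor immediately after ranking the point.

> **Algorithm 1: Weave$(R_1,\dots,R_t;\,u,r)$**
>
> 1. For $j=1,\dots,u$, and within each $j$ for $i=t,t-1,\dots,1$, give rank $j$ to one unranked point of $R_i$. Choose the $G(r)$-neighbor in $R_i$ of the most recently ranked point, if it exists and is unranked. Otherwise choose arbitrarily.
> 2. In each class, give the remaining points ranks $u+1,u+2,\dots$.
> 3. Output $R_1,\dots,R_t$, listing each class by increasing rank.

**Lemma 2.** *If every class has at least $u\geq1$ points, Weave returns a path that is $u$-spread for $G(r)$, in $O(n^2)$ time. If also $|R_t|\ge u+1$, the output is $u$-spread as a tour.*

*Proof.* Let $x$ and $y$ be adjacent in $G(r)$. They lie in different classes. We show that moving forward from $x$ to $y$ takes at least $u$ steps. This is clear if an entire class lies between them. Otherwise $x\in R_i$ and $y\in R_{i+1}$, where $R_{t+1}=R_1$ for tours. Writing $p(\cdot)$ for rank, the number of steps is
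$$|R_i|-p(x)+p(y).$$
If $p(y)\ge u$, we are done. Otherwise, the iteration immediately after the one that ranks $y$ ranks a point of $R_i$, and by the end of that iteration $x$ has a rank. If $i<t$, this gives $p(x)\le p(y)$. If $i=t$, it gives $p(x)\le p(y)+1$, and the extra point of $R_t$ compensates. Each iteration takes $O(n)$ time. ∎

Some clusters of points will be too large to distribute among the classes. We remove them first and insert them afterwards.

**Lemma 3.** *Let $F_1,\dots,F_f$ be disjoint sets of size $t$ such that no edge of $G(r)$ leaves any $F_i$, and let $u=w-f\geq0$. Suppose the other points have a $u$-spread ordering that consists of $t$ blocks of $u$ points. For a path, the last block may be shorter or empty. Before each block, insert one point from each of $F_1,\dots,F_f$, in this order. The result is $w$-spread for $G(r)$.*

*Proof.* Gaps within each $F_i$ are positive multiples of $w$. Any other adjacent pair was at least $u$ steps apart, in both directions in the case of a tour. Each such stretch crosses a block boundary, so it gains at least $f$ steps. ∎

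### 3.2 Scattered Paths: Arbitrary $m$

**Algorithm and intuition.** We would like $q$ classes, but a closed neighborhood may contain $q+1$ points. With $r=\gamma/5$, such a neighborhood is isolated from the other points, so Lemma 3 can handle it.

> **Algorithm 2: Scatter-Path$(\gamma)$**
>
> 1. Set $r=\gamma/5$ and $G=G(2r)$.
> 2. Choose a maximal family $F_1,\dots,F_f$ of disjoint closed neighborhoods of size $q+1$. Remove them and set $u=w-f$.
> 3. Color the remaining graph equitably with $q$ colors.
> 4. Apply Weave with parameters $u,r$, and insert the $F_i$ by Lemma 3.

**Running-time analysis.** The coloring takes $O(qn^2)$ time, and the other steps take $O(n^2)$ time.

**Approximation-factor analysis.** Closed neighborhoods of $G$ are $4r$-small. By Lemma 1, they have at most $q+1$ points, and $f\le s<w$.

Suppose an edge of $G(r)$ joins $F_i=N[v]$ to a point $y\notin F_i$. Then $d(v,y)<3r$, so $F_i\cup\{y\}$ is a $5r$-small set of size $q+2$. This contradicts Lemma 1, so no such edge exists.

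By maximality, every closed neighborhood of size $q+1$ loses a point in Step 2. The remaining graph therefore has maximum degree less than $q$. It has $qu+(s-f)$ vertices, where $0\le s-f<u$. Thus each color class has at least $u$ points, and Lemma 2 applies. Lemma 3 then applies with $t=q+1$. Adding the binary search gives the following result.

**Theorem 2.** *For arbitrary $m$, the path version has a deterministic $\frac15$-approximation that runs in $O((n^3/m)\log n)$ time.*

### 3.3 Scattered Tours: Arbitrary $m$

**Algorithm and intuition.** To close a tour, Weave needs one class with a spare point. This is automatic when $s>0$. When $s=0$, we create spare points by using one color fewer, with a recoloring step familiar from proofs of Brooks' theorem. Call a vertex *full* if its closed neighborhood has exactly $q$ points.

> **Algorithm 3: Scatter-Tour$(\gamma)$**
>
> 1. Set $r=\gamma/4$ and $G=G(2r)$.
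> 2. If $s>0$, color $G$ equitably with $q$ colors. Return the output of Weave with parameters $w,r$ and a largest class last.
> 3. Otherwise, remove the components $F_1,\dots,F_f$ that are cliques of size $q$, and set $u=w-f$. If $u=0$, apply Lemma 3 with empty blocks and return.
> 4. For each distinct closed neighborhood $K$ of a remaining full vertex, set aside one vertex $v_K$ with $N[v_K]=K$. Color the other vertices equitably with $q-1$ colors.
> 5. Extend the coloring to every $v_K$ without shrinking any class, as described below.
> 6. Apply Weave with parameters $u,r$ and a largest class last. Insert the $F_i$ by Lemma 3.

**Running-time analysis.** Again the equitable coloring dominates, and the total is $O(qn^2)$.

**Approximation-factor analysis.** Closed neighborhoods of $G$ are $\gamma$-small, so $G$ has maximum degree less than $q$. If $s>0$, every class in Step 2 has at least $w$ points and some class has more. Lemma 2 then gives scatter at least $r$.

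Now let $s=0$ and $u\geq1$. After Step 3, exactly $qu$ vertices remain. By Lemma 1, the sets $K$ are disjoint, so at most $u$ vertices are set aside. Every full vertex is either set aside or loses a neighbor. The graph colored in Step 4 therefore has maximum degree at most $q-2$ and at least $(q-1)u$ vertices. Hence every class has at least $u$ points.

Each $K$ contains a vertex $z$ that is not full. Otherwise, Lemma 1 would give $N[x]=K$ for all $x\in K$, and Step 3 would have removed $K$.

Consider the vertices $v_K$ one at a time. If some color is absent from the neighbors of $v_K$, give it to $v_K$. Otherwise its $q-1$ neighbors have distinct colors. In that case, transfer the color of $z$ to $v_K$, and give $z$ a color absent from its at most $q-2$ neighbors. The coloring stays proper and no class shrinks.

In the end, $q-1$ classes hold $qu$ points, so some class has more than $u$ points. Lemma 2 applies, followed by Lemma 3 with $t=q$.

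**Theorem 3.** *For arbitrary $m$, the tour version has a deterministic $\frac14$-approximation that runs in $O((n^3/m)\log n)$ time.*

## 4 The Optimal Ratio for Fixed $m$

We now fix $m$ and find a $w$-spread ordering for $G=G(\gamma/2)$ itself. We assume that $n$ is sufficiently large in terms of $m$, and solve smaller instances by exhaustive search. The notation $a\ll b$ means that $a$ is a positive constant chosen sufficiently small in terms of $b$ and $m$.

Let $k=n/w$. A set is $\gamma$-small if any two of its vertices are adjacent or have a common neighbor. By Lemma 1, every $\gamma$-small set has at most $k+1$ vertices, and so **$G$ has maximum degree at most $k$**.

**Algorithm and intuition.** We first extract the parts of $G$ that resemble a clique of size $k$ or a complete bipartite graph with sides of size $k$ (Section 4.1). These receive one or two residue classes of positions modulo $w$, respectively. The remaining vertices have enough non-adjacent pairs to be ordered flexibly (Section 4.2). Finally, we fill the reserved positions and remove conflicts by swaps (Section 4.3).

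**Connections to prior art.** The division into extremal and non-extremal structure follows work on powers of Hamilton cycles [9]. Section 4.2 uses the absorbing method of Rödl, Ruciński and Szemerédi [13], which Levitt, Sárközy and Szemerédi [14] applied to squares of cycles. The last step is the swapping argument of Sauer and Spencer [15].

### 4.1 Finding the Dense Parts

When counting non-adjacent pairs, we regard a vertex as non-adjacent to itself.

A set $W$ is *$\varepsilon$-open* if, for all $A,B\subseteq W$ of size at least $(1-\varepsilon)k$, at least $\varepsilon k^2$ pairs in $A\times B$ are non-adjacent. The sets $A$ and $B$ may overlap. Subsets of an $\varepsilon$-open set are $\varepsilon$-open.

A *$\theta$-pair* consists of two nonempty sets $C,C^*$ of size at most $k$, either equal or disjoint, such that every vertex of each has at least $(1-\theta)k$ neighbors in the other.

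**Lemma 4.** *Given $W\subseteq\mathcal U$ and $0<\theta<\frac12$, we can in polynomial time either find a $\theta$-pair inside $W$ or conclude that $W$ is $(\theta/8)^2$-open.*

*Proof.* Let $\rho=\theta/8$. For every $a,b\in W$, start with $A=N(b)\cap W$ and $B=N(a)\cap W$. Repeatedly delete from either set a vertex that has fewer than $(1-4\rho)k$ neighbors in the other.

Suppose nonempty sets survive for some $a,b$. If they are disjoint, they form a $\theta$-pair. Otherwise, every vertex of $A\cap B$ has at least $2(1-4\rho)k-k=(1-\theta)k$ neighbors in $A\cap B$, so we take $C=C^*=A\cap B$.

It remains to show that nonempty sets survive if some $A_0,B_0$ violate $\rho^2$-openness. Discard from each of $A_0,B_0$ the vertices with more than $\rho k$ non-neighbors in the other. This discards at most $\rho k$ vertices from each and leaves sets $A_1,B_1$ of size at least $(1-2\rho)k$.

Take $a\in A_1$ and $b\in B_1$. The sets $A_1\cap N(b)$ and $B_1\cap N(a)$ have size at least $(1-3\rho)k$, so each vertex of either has at least $(1-4\rho)k$ neighbors in the other. Both sets therefore survive the deletions for this choice of $a,b$. ∎

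### 4.2 Ordering an Open Set

In this subsection, fix $2\le u\le w$ and $0<\varepsilon\le\frac12$. Our goal is a $u$-spread tour of an $\varepsilon$-open set with about $uk$ vertices.

A *row* is a $u$-tuple of pairwise non-adjacent vertices. An *$L$-tile* consists of $u$ disjoint parts of size $L$, with no edges between different parts. We list a tile as $L$ rows, each taking its $i$th entry from the $i$th part. This sequence is $u$-spread, and it remains so if whole rows are deleted.

**Covering by tiles.** We start with a fractional statement.

**Lemma 5.** *Let $\Gamma$ be a graph with $u\kappa$ vertices, where $\kappa>0$ is real, and let $0<\delta\le 1/(2u)$. Suppose every closed neighborhood has at most $(1+\delta/u)\kappa$ vertices and every clique has fewer than $(1-2\delta)\kappa$ vertices. Then the independent $u$-sets $I$ admit weights $x_I\ge0$ with $\sum_{I\ni v}x_I=1$ for every vertex $v$.*

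*Proof.* We must show that $(1/\kappa,\dots,1/\kappa)$ lies in the convex hull of the indicator vectors of independent $u$-sets. By the separating hyperplane theorem, it suffices to find, for any real vertex weights $y$, an independent $u$-set of weight at most $\frac1\kappa\sum_v y(v)$.

Sort the vertices as $v_0,v_1,\dots$ by nondecreasing weight, and put $Y(\tau)=y(v_{\lfloor\tau\kappa\rfloor})$ for $0\le\tau<u$. Then $Y$ is nondecreasing, and $\int_0^uY=\frac1\kappa\sum_vy(v)$.

Let $p_0=0$, and let $p_i=i+\delta$ for $1\le i<u$. A *greedy step* chooses the first vertex outside the closed neighborhoods of the vertices already chosen. After $i<u$ choices, it finds a vertex of weight at most $Y(p_i)$.

Let $I_0$ be the result of $u$ greedy steps. We label its vertices $p_0,\dots,p_{u-1}$.

For $1\le j<u$, construct $I_j$ as follows. After $j-1$ greedy steps, at least $(1-2\delta)\kappa$ of the first $\lceil(j-\delta)\kappa\rceil$ vertices are still available. These do not form a clique, so choose two distinct non-adjacent ones. Finish with greedy steps. Label $I_j$ like $I_0$, except that $p_{j-1}$ and $p_j$ are both replaced by $j-\delta$. In all these sets, a vertex with label $p$ has weight at most $Y(p)$.

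Choose each of $I_1,\dots,I_{u-1}$ with probability $\delta$, and choose $I_0$ otherwise. The expected number of labels that are at most $\tau$ equals
$$\begin{cases}j-\delta&\text{if } p_{j-1}\le\tau<j-\delta\quad(1\le j<u),\\ j+\delta&\text{if } j-\delta\le\tau<p_j\quad(1\le j<u),\\ u&\text{if } p_{u-1}\le\tau<u.\end{cases}$$
This is always at least $\tau$. Since $Y$ is nondecreasing, the expected weight of the chosen set is at most $\int_0^uY$. ∎

To pass from fractional sets to tiles, we use two standard results. A pair of disjoint vertex sets is *$\xi$-regular* if restricting both to subsets of relative size at least $\xi$ changes the edge density by at most $\xi$.

- **Regularity lemma [11].** For every $\xi>0$ there is a constant $T$ with the following property. Every sufficiently large graph can be partitioned, in deterministic polynomial time, into an exceptional set containing at most a $\xi$ fraction of the vertices and $t_0$ equal-sized clusters. Here $1/\xi\le t_0\le T$, and at most $\xi t_0^2$ pairs of clusters are not $\xi$-regular.
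- **Embedding lemma [12], applied to the complement.** Let $\xi\ll\lambda,\zeta',1/L$. Suppose $u$ sufficiently large, equal-sized clusters are pairwise $\xi$-regular with edge density at most $1-\lambda$. Then any subsets of relative size at least $\zeta'$, one from each cluster, contain an $L$-tile with one part in each subset.

**Lemma 6.** *Let $\lambda=\varepsilon/(16u^2)$, and fix $\zeta>0$ and $L$. If $W_1$ is $\varepsilon$-open and $\bigl||W_1|-uk\bigr|\le\lambda k$, then in polynomial time we can find disjoint $L$-tiles in $W_1$ that cover all but $\zeta k$ of its vertices.*

*Proof.* Let $\delta=\varepsilon/(4u)$, $\zeta'=\zeta/(4u)$ and $\xi\ll\lambda,\zeta',1/L$. Apply the regularity lemma to $G[W_1]$. Discard the clusters that lie in more than $\sqrt\xi\,t_0$ irregular pairs. There are at most $2\sqrt\xi\,t_0$ of them. If $u\kappa$ clusters of size $M$ remain, then
$$(1-\lambda)k\le\kappa M\le(1+\lambda)k.$$

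Let $\Gamma$ join two remaining clusters if their pair is irregular or has density above $1-\lambda$. At most $Mk$ edges leave a cluster, so a closed neighborhood in $\Gamma$ has size at most
$$\frac{k}{(1-\lambda)M}+\sqrt\xi\,t_0+1\le(1+4\lambda)\kappa=(1+\delta/u)\kappa .$$

Suppose $\lceil(1-2\delta)\kappa\rceil$ clusters form a clique in $\Gamma$. Their union $A$ satisfies $(1-\varepsilon)k\le|A|\le2k$. The number of non-adjacent pairs in $A\times A$ is at most
$$\lambda|A|^2+|A|(\sqrt\xi\,t_0+1)M<\varepsilon k^2,$$
which contradicts openness. Hence Lemma 5 provides weights $x_I$.

For each independent $u$-set $I$ of $\Gamma$, remove $\lfloor(1-\zeta')x_IM/L\rfloor$ tiles, each having one part in every cluster of $I$. Each cluster always retains at least $\zeta'M$ vertices. So the next tile exists by the embedding lemma, and exhaustive search finds it. At most $(3\sqrt\xi+\zeta')|W_1|+O(1)\le\zeta k$ vertices remain uncovered.

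The algorithm need not test regularity, since it can try all the constantly many candidates for $\Gamma$. ∎

**Connecting and absorbing.** An *anchor* for a vertex $v$ is an 8-tile that contains no neighbor of $v$. Inserting $v$ in the middle of an anchor keeps an ordering $u$-spread.

**Lemma 7.** *There are constants $\ell\ge u$ and $c>0$, depending only on $u$ and $\varepsilon$, with the following property. Let $W_0$ be $\varepsilon$-open with $(u-\varepsilon)k\le|W_0|\le2uk$, and let $Z$ be a set of at most $ck$ vertices.*

1. *For any rows $\sigma,\sigma'$, there is a sequence $\tau$ of $\ell$ distinct vertices of $W_0\setminus Z$ such that $\sigma\tau\sigma'$ is $u$-spread. We call $\tau$ a connector.*
2. *For every vertex $v$, at least a $c$ fraction of the $8u$-tuples over $W_0$ list an anchor for $v$ that avoids $Z$.*

*Proof.* We allow repeated vertices until the end of the proof. A *positive fraction* means a fraction bounded below by a positive function of $u$ and $\varepsilon$. Let $\Lambda(F)$ be the set of vertices of $W_0$ with no neighbor in $F$. If $|F|,|F'|\le u-1$, the degree bound and openness give:

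- **(E1)** $|\Lambda(F)|\ge(1-\varepsilon)k$.
- **(E2)** At least $\varepsilon k^2$ pairs in $\Lambda(F)\times\Lambda(F')$ are non-adjacent.

We also use *duplication*. Consider variables ranging over $W_0$, with constraints requiring certain variables to be non-adjacent to other variables or to fixed vertices. Suppose a fraction $p$ of all assignments satisfies the constraints. Replace one variable by $h$ copies, each inheriting its constraints. Conditioning on the other variables and applying Jensen's inequality shows that at least a fraction $p^h$ satisfies the new system.

*Anchors.* Choose $u-2$ entries of a row in $\Lambda(\{v\})$ by (E1), and choose the last two by (E2). Thus a positive fraction of $u$-tuples are rows with no neighbor of $v$. Now replace each variable by eight copies.

*Walks between rows.* A *walk* is a sequence of rows in which each step changes at most one coordinate. Let $I=(a_1,\dots,a_u)$ and $J=(b_1,\dots,b_u)$ be rows that agree outside a set of $j\ge2$ coordinates. We claim that a fixed pattern, with a bounded number of auxiliary variables, gives a walk from $I$ to $J$ for a positive fraction of assignments. Assume the $j$ coordinates are the first $j$, and let $F$ contain the other $u-j$ entries.

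If $j=2$, use (E2) to choose non-adjacent $x\in\Lambda(F\cup\{a_1\})$ and $y\in\Lambda(F\cup\{b_2\})$. In the first two coordinates, the walk is
$$(a_1,a_2),\ (a_1,x),\ (y,x),\ (y,b_2),\ (b_1,b_2).$$

If $j\ge3$, use (E1) to choose $z\in\Lambda(F\cup\{a_1,b_1\})$. Keeping the last $u-j$ entries, use (E1) to complete rows $K=(a_1,z,\dots)$ and $K'=(b_1,z,\dots)$. Each of the pairs $(I,K)$, $(K,K')$ and $(K',J)$ agrees outside a fixed set of $j-1$ coordinates. The claim follows by induction.

*Connectors.* Extend $\sigma$ by $u$ vertices, using (E1) to choose each one non-adjacent to the preceding $u-1$. These vertices form a row $I$. Extend $\sigma'$ backwards to a row $J$ in the same way, and take a walk from $I$ to $J$. All these choices succeed for a positive fraction of assignments.

Suppose the pattern has $h$ rows. Replace every variable, including the entries of $I$ and $J$, by $h$ copies. Let $\tau$ list the $h$ rows, using the $i$th copies in the $i$th row, and put $\ell=hu$.

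Two entries of $\tau$ with gap less than $u$ lie in different coordinates of the same row or of consecutive rows. A step changes at most one coordinate, so their original variables occur together in some row. Hence the two entries are non-adjacent. The constraints involving $\sigma$ and $\sigma'$ are also inherited, so $\sigma\tau\sigma'$ is $u$-spread.

Finally, in both parts, the tuples that repeat a vertex or meet $Z$ form at most an $O(1/n)+(\ell+8u)c$ fraction. Choosing $c$ small enough completes the proof. ∎

We will need to give certain vertices their own stretches of the ordering. For disjoint $X,S\subseteq W$, call an ordering of $W\setminus X$ *prepared* if it is $u$-spread as a tour and its first tenth contains pairwise disjoint intervals $I_v$, for $v\in X\cup S$, such that:

- for $v\in X$, the interval $I_v$ consists of $8u$ non-neighbors of $v$;
- for $v\in S$, the interval $I_v$ consists of $v$ and $4u$ entries on each side of it.

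**Lemma 8.** *Let $\eta\ll\varepsilon$. If $W$ is $\varepsilon$-open, $\bigl||W|-uk\bigr|\le\eta k$ and $|X\cup S|\le\eta k$, then a prepared ordering can be found in polynomial time.*

*Proof.* Take $\lambda,c,\ell$ from Lemmas 6 and 7, and choose
$$\eta,\ \zeta,\ 1/L\ \ll\ \alpha\ \ll\ \lambda,\ c,\ 1/\ell .$$
Lemma 7 applies to $W_0=W\setminus(X\cup S)$. We find anchors and connectors by exhaustive search.

First, we choose $T=\lfloor\alpha k\rfloor$ disjoint 8-tiles in $W_0$, one at a time. Let $a(v)$ count the chosen tiles that are anchors for $v$, and let $\Phi=\sum_{v\in W}2^{-a(v)}$. By Lemma 7(2) and averaging, some available tile is an anchor for vertices that contribute at least $c\Phi$. Choosing it multiplies $\Phi$ by at most $1-c/2$. After $T$ steps, every $v\in W$ satisfies
$$a(v)\ge cT/2-\log_2n\ge c\alpha k/3. \tag{1}$$
Join these tiles into one sequence $Q$, using connectors that avoid the tiles and one another. This is possible because $Q$ uses at most $(8u+\ell)\alpha k\le ck/2$ vertices.

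Second, apply Lemma 6 to $W_0\setminus Q$. It produces at most $2k/L$ tiles. Join $Q$ and these $L$-tiles in a cycle, starting with $Q$. Each new connector must avoid $Q$, all earlier connectors, and the first and last row of every $L$-tile. The number of forbidden vertices is at most
$$ck/2+(2u+\ell)(2k/L+1)\le ck,$$
so the connectors exist. Whenever a connector uses a vertex of an $L$-tile, delete that vertex's row from the tile. We obtain a $u$-spread tour with no repeated vertices.

The number of vertices of $W$ missing from this tour, including $X\cup S$, is at most
$$\zeta k+u\ell(2k/L+1)+\eta k<c\alpha k/3 .$$
By (1), we can greedily assign distinct anchors in $Q$ to these vertices. Insert each missing vertex outside $X$ in the middle of its anchor. The assigned anchors provide the intervals $I_v$. After the insertions, $Q$ has at most $(8u+\ell+1)\alpha k$ entries, so it lies in the first tenth. ∎

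### 4.3 Assembling the Path or Tour

**Basic algorithm and analysis.** Two distinct positions *interact* if their gap is less than $w$. A *conflict* is a pair of adjacent vertices in interacting positions. We construct an ordering without conflicts in six steps, justifying each as we go. Let
$$\beta=\frac1{20w},\qquad \theta_0\ll\theta_1\ll\dots\ll\theta_{w+1}\ll\beta .$$

**Step 1: Extract cores and piles.** For $i=1,2,\dots$, apply Lemma 4 with parameter $\theta_i$ to the vertices not yet removed, and remove the pair it finds. Stop the first time it finds none. We call the sets in the removed pairs *cores*; a pair with $C=C^*$ contributes only one.

The cores are disjoint, and each has at least $(1-\theta_{w+1})k>n/(w+1)$ vertices. Their number $f$ is therefore at most $w$, and the process stops at some $i\le w+1$. Put
$$\theta=\theta_{i-1},\qquad\varepsilon=(\theta_i/8)^2,\qquad u=w-f .$$
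All removed pairs are $\theta$-pairs, the vertices outside the cores form an $\varepsilon$-open set, and $\theta\ll\varepsilon$.

The *pile* $P$ of a core $C$ is the set of all vertices with at least $(1-\beta)k$ neighbors in its partner $C^*$. We write $P^*$ for the pile of $C^*$. Each pile contains its core, and the degree bound makes the piles disjoint. Any two vertices of $P$ have a common neighbor in $C^*$. Hence $P$ is $\gamma$-small, and $(1-\theta)k\le|P|\le k+1$.

Let $W$ be the set of vertices in no pile. It is $\varepsilon$-open, and $\bigl||W|-uk\bigr|\le w\theta k$. The definitions give two further facts.

- **(P1)** A vertex of $P$ has at most $\beta k$ neighbors outside $P^*$. If it lies in the core, it has at most $\theta k$.
- **(P2)** A vertex of $W$ has at least $(\beta-\theta)k$ non-neighbors in every core.

Call a vertex of $W$ *heavy* if it has more than $\beta^2k$ neighbors in the union of the piles. Each pile has at most $\theta k+1$ vertices outside its core. By (P1), at most $3w\theta k^2$ edges join the piles to $W$. So there are at most $3w\theta k/\beta^2$ heavy vertices.

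**Step 2: Reserve columns.** Start with $n$ positions for a path, or $qw$ cyclic positions for a tour. A *column* is a residue class of positions modulo $w$. A *block* is a set of positions $\{jw+1,\dots,(j+1)w\}$.

Assign to each pile $P$ its own column with at least $|P|$ positions. Lemma 1 makes this possible. For a tour, every column has $q$ positions and every pile has at most $q$ vertices. For a path, $s$ columns have $q+1$ positions, and at most $s$ piles need such a column.

The other $u$ columns consist of *$W$-positions*. The size of $W$ exceeds their number by the total excess of the reserved columns over their piles, plus $s$ in the case of a tour. This surplus lies between $0$ and $2w\theta k$. Choose a set $X\subseteq W$ of that size.

If $u=1$, we choose $X$ among the vertices with at least $\varepsilon k/4$ non-neighbors in $W$. There are at least $\varepsilon k/4$ such vertices, because $W\times W$ contains at least $\varepsilon k^2$ non-adjacent pairs and $|W|\le2k$.

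Let $S$ be the set of heavy vertices outside $X$. We call the vertices of $X\cup S$ *marked*. There are at most $\sqrt\theta\,k$ of them.

**Step 3: Place $W$.** For $u\ge1$, we first obtain a prepared ordering of $W\setminus X$.

If $u\ge2$, we use Lemma 8 with $\eta=\sqrt\theta$. If $u=1$, every ordering is $u$-spread. In that case, greedily choose eight unmarked non-neighbors in $W$ for each vertex of $X$, and eight unmarked vertices of $W$ to surround each vertex of $S$, all distinct. List these groups first.

Write the prepared ordering into the $W$-positions. Any $w$ consecutive positions contain exactly $u$ of these, so there is no conflict.

For $x\in X$, the interval $I_x$ contains all the $W$-positions of seven consecutive blocks. Assign $x$ to the middle one. If $u=0$, then $X=W$, and we instead assign its vertices to blocks $4,8,12,\dots$.

Place vertices of $X$ in the reserved columns, each in its assigned block, until the column of every pile $P$ has exactly $|P|$ empty positions. For a tour, $s$ vertices of $X$ remain. Put each in a new position inserted in its assigned block. These insertions do not decrease any gap.

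When $u\geq1$, every $W$-position within gap $3w$ of a marked vertex $v$ belongs to $I_v$, and some $W$-position is within gap $w$ of $v$. The intervals are disjoint, so any two marked vertices have gap greater than $2w$. This also holds when $u=0$. Consequently, there is still no conflict, and each position interacts with at most one marked vertex. All marked vertices lie in the first $n/8$ positions.

**Step 4: Assign the empty positions to piles.** If $P=P^*$, the pile receives the empty positions of its column. No two of these interact.

If $P\ne P^*$, list the empty positions of their two columns in order. Give $P^*$ a consecutive run of $|P^*|$ of them, and give the others to $P$. For a path, use the final run. For a tour, start the run just after position $n/4$.

Two positions in this list can interact only if they are consecutive in it, because any three include two from the same column. So a position of $P$ interacts with a position of $P^*$ only at an end of the run. We call such a pair of positions a *seam*. A path has one seam, near position $n/2$. A tour has two, near $n/4$ and $3n/4$. No position of a seam interacts with a marked vertex or with the other seam of the same piles.

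**Step 5: Fill the seams and the positions near marked vertices.** Let $C\neq C^*$ be partner cores. Take a maximal family of disjoint non-adjacent pairs in $C\times C^*$. It has at least $k/3$ pairs. Otherwise, the unused vertices of $C$ would be completely joined to those of $C^*$. They would form a $\gamma$-small set of size at least $2(1-\theta)k-2k/3>k+1$, which is impossible.

Fill the seams one at a time with pairs from these families. At most $4w$ placed vertices interact with a seam. Each is an unmarked vertex of $W$ or a core vertex of another $\theta$-pair, so it rules out at most $\beta^2k$ pairs. Since $4w\beta^2k+1<k/3$, some unused pair creates no conflict.

Next, consider in turn each empty position that interacts with a marked vertex, and let $P$ be its pile. By (P2), at least $(\beta-\theta)k$ vertices of the core of $P$ are non-adjacent to the marked vertex. Every other placed vertex interacting with this position is an unmarked vertex of $W$ or a core vertex outside $P^*$. Together these rule out at most $2w\beta^2k=\beta k/10$ candidates. At most $2w\sqrt\theta\,k+2w$ core vertices have been used. So we can fill the position with an unused core vertex without creating a conflict.

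**Step 6: Fill the rest and swap.** Call the positions that are still empty *movable*. Each pile has at least $k/2$ of them. Fill them arbitrarily with the unused vertices of that pile.

Every conflict now involves a vertex $v$ in a movable position $p$ of some pile $P$. We look for another movable position $p'$ of $P$, with occupant $v'$, satisfying three conditions:

1. The positions $p$ and $p'$ do not interact.
2. No neighbor of $v$ occupies a position that interacts with $p'$.
3. No neighbor of $v'$ occupies a position that interacts with $p$.

A movable position of $P$ interacts with no marked vertex and with no vertex of $P^*$. Condition 1, together with $p'\ne p$, excludes at most $2w$ positions. By (P1), $v$ has at most $\beta k$ neighbors outside $P^*$, so condition 2 excludes at most $2w\beta k$ positions.

Each vertex interacting with $p$ is an unmarked vertex of $W$ or lies in a pile other than $P^*$. It therefore has at most $\beta k$ neighbors in $P$, so condition 3 also excludes at most $2w\beta k$ positions.

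In total, at most $2w+k/5<k/2$ positions are excluded, so a suitable $p'$ exists. Swapping $v$ and $v'$ removes a conflict and creates none. After at most $wn$ swaps, the ordering is $w$-spread for $G(\gamma/2)$.

**Final result.** For fixed $m$, every step is deterministic and takes polynomial time. The binary search of Section 2.2 and Theorem 1 give our main theorem.

**Theorem 4.** *For every fixed $m\ge1$, both the path version and the tour version of the metric max-min $m$-neighbor TSP have a deterministic polynomial-time $\frac12$-approximation. This ratio is best possible unless P = NP.*

## 5 Related Work

Later work on maximum scatter has concentrated on $m=1$ in geometric settings. Kozma and Mömke [3] give an efficient approximation scheme for metrics of bounded doubling dimension. Hoffmann, Kurz and Rambau [4] study points on a regular grid. Saller, Koehler and Karrenbauer [5] survey the approximability of this and other variants of the TSP.

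Max-min diversification [17] also maximizes a minimum distance, and it has been studied under group constraints [16]. It selects one well-separated subset, so it can ignore most of the points in a crowded region. In our problem, every point must be visited and every $m+1$ consecutive points must be well separated.

## 6 Summary and Future Directions

We showed that the optimal approximation ratio for the metric max-min $m$-neighbor TSP is $\frac12$ for every fixed $m$, for both paths and tours, unless P = NP. We also gave simple algorithms whose ratios do not depend on $m$. Two questions remain.

**Improved bounds for growing $m$.** When $m$ is part of the input, our ratios $\frac14$ and $\frac15$ do not match the bound $\frac12$. By Lemma 1, a polynomial-time algorithm for Seymour's conjecture that works for all $m$ and $n$ would close the gap for tours.

**Faster optimal algorithms.** The algorithm of Section 4 uses the regularity lemma, and the exponent in its running time depends on $m$. It would be useful to reach ratio $\frac12$ with a method as practical as those of Section 3.

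## References

[1] E. M. Arkin, Y.-J. Chiang, J. S. B. Mitchell, S. S. Skiena, and T.-C. Yang. On the maximum scatter traveling salesperson problem. *SIAM Journal on Computing*, 29:515–544, 1999. Preliminary version in SODA 1997.

[2] Y.-J. Chiang. New approximation results for the maximum scatter TSP. *Algorithmica*, 41:309–341, 2005.

[3] L. Kozma and T. Mömke. Maximum scatter TSP in doubling metrics. In *SODA*, 2017. arXiv:1512.02963.

[4] I. Hoffmann, S. Kurz, and J. Rambau. The maximum scatter TSP on a regular grid. arXiv:1512.02054, 2015.

[5] S. Saller, J. Koehler, and A. Karrenbauer. A survey of approximability results for traveling salesman problems using the TSP-T3CO definition scheme. arXiv:2311.00604, 2023.

[6] A. Hajnal and E. Szemerédi. Proof of a conjecture of P. Erdős. In *Combinatorial Theory and Its Applications II*, pages 601–623. North-Holland, 1970.

[7] H. A. Kierstead, A. V. Kostochka, M. Mydlarz, and E. Szemerédi. A fast algorithm for equitable coloring. *Combinatorica*, 30:217–224, 2010.

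[8] L. DeBiasio. A shortcut to the Hajnal–Szemerédi theorem. arXiv:2612.15724, 2026.

[9] J. Komlós, G. N. Sárközy, and E. Szemerédi. Proof of the Seymour conjecture for large graphs. *Annals of Combinatorics*, 2:43–60, 1998.

[10] J. Komlós, G. N. Sárközy, and E. Szemerédi. An algorithmic version of the blow-up lemma. *Random Structures & Algorithms*, 12:297–312, 1998. Theorem numbers refer to arXiv:math/9612213.

[11] N. Alon, R. A. Duke, H. Lefmann, V. Rödl, and R. Yuster. The algorithmic aspects of the regularity lemma. *Journal of Algorithms*, 16:80–109, 1994.

[12] J. Komlós and M. Simonovits. Szemerédi's regularity lemma and its applications in graph theory. In *Combinatorics, Paul Erdős is Eighty*, volume 2, pages 295–352, 1996.

[13] V. Rödl, A. Ruciński, and E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing*, 15:229–251, 2006.

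[14] I. Levitt, G. N. Sárközy, and E. Szemerédi. How to avoid using the regularity lemma: Pósa's conjecture revisited. *Discrete Mathematics*, 310:630–641, 2010.

[15] N. Sauer and J. Spencer. Edge disjoint placement of graphs. *Journal of Combinatorial Theory, Series B*, 25:295–302, 1978.

[16] Z. Moumoulidou, A. McGregor, and A. Meliou. Diverse data selection under fairness constraints. In *ICDT*, 2021. arXiv:2010.09141.

[17] S. S. Ravi, D. J. Rosenkrantz, and G. K. Tayi. Heuristic and special case algorithms for dispersion problems. *Operations Research*, 42:299–310, 1994.

[18] D. S. Hochbaum and D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. *Journal of the ACM*, 33:533–550, 1986.

[19] M. R. Garey and D. S. Johnson. *Computers and Intractability*. W. H. Freeman, 1979.
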